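\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\les}{\lesssim}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\Vt}{\widetilde V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Div}{div}

\title[Threshold Type and the Critical Exponent]
{Threshold Type and the Critical Exponent for Three-Dimensional
Nonlinear Schr\"odinger Equations with a Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

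\begin{abstract}
We determine the critical exponent for the long-time behavior of small
localized solutions of $i\partial_tu=Hu\pm|u|^{p-1}u$ on $\R^3$, where
$H=-\Delta+V\ge0$ and the decaying potential $V$ may be large and nonradial.
The exponent depends only on the threshold type of $H$.

When zero is a regular point of $H$, as it is for $-\Delta$, the exponent is
$5/3$. We prove sharp $t^{-3/2}$ decay and modified scattering at $p=5/3$.
This extends the three-dimensional theorem of Hayashi and Naumkin to equations
with a potential.

When zero is a resonance, with resonance function $\psi\sim|x|^{-1}$, the
exponent is $2$. For $2<p<5$ small solutions follow a multiple of the linear
profile $t^{-1/2}e^{i|x|^2/4t}\psi$, while for $p\le2$ no solution follows a
nonzero multiple of it. At $p=2$ the sign of the nonlinearity decides the
outcome. In the defocusing case the coefficient of $\psi$ has modulus
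asymptotic to
$$
\frac{4\sqrt{2\pi}}{\sqrt t\,\log^2t},
$$
independently of the data and of the potential, unless it decays faster by a
power of $t$. In the focusing case an amplitude of size $\ep$ is amplified to
size $\sqrt\ep$.

The proofs are carried out in physical space and do not use the distorted
Fourier transform.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivations}
Consider the operator $H=-\Delta+V$ on $\R^3$ and the Cauchy problem
\begin{equation}\label{eq:NLS}
i\partial_tu=Hu+\kappa F(u),\qquad u(0)=u_0,\qquad
F(u)=|u|^{p-1}u,\quad \kappa=\pm1 .
\end{equation}
Throughout the paper $V\in C^1(\R^3)$ is real and
\begin{equation}\label{eq:V}
|V(x)|+\la x\ra|\nabla V(x)|\les\la x\ra^{-\beta}
\ \text{ for some }\beta>4,\qquad H\ge0 .
\end{equation}
The last condition is natural in a study of decay, since small standing waves
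bifurcate from a negative ground state energy \cite{RW}.

For $V=0$ the power $p=5/3$ separates two regimes. Above it, small localized
solutions behave like linear ones. At $p=5/3$ they do not \cite{Barab}, and
Hayashi and Naumkin \cite{HN} proved that they keep the linear decay rate but
acquire a logarithmic phase. This is called \emph{modified scattering}. We call
the \emph{critical exponent} of \eqref{eq:NLS} the power above which small
localized solutions have the pointwise or local leading asymptotics of linear
solutions.

At time $t$ the potential lies in the region $|x|\les\sqrt t$, which is
occupied by waves of frequency $O(t^{-1/2})$. Hence the zero-energy behavior of
$H$ must enter the answer. As far as we know, the following two problems have
been open, even for $V\in C_c^\infty(\R^3)$.
\begin{itemize}
\item[$(a)$] Prove sharp decay and modified scattering for the Cauchy problem
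\eqref{eq:NLS} at $p=5/3$ when zero is a regular point of $H$.
\item[$(b)$] Find the critical exponent when zero is a resonance of $H$.
\end{itemize}
Problem $(a)$ is the rapidly decaying case of the completeness question
mentioned by Kawamoto and Mizutani \cite{KM}, who solved the final state
problem.

Our division by threshold type follows a principle of Cheng, Miao and Yao \cite{CMY}, found in
their work on $L^1$ and $L^\infty$ bounds for planar wave operators. At an
endpoint, the favorable case is the one in which $H$ has the same threshold
type as $-\Delta$. In their work a mismatch leaves one singular term, which is
exposed by pairing with a zero-energy solution and shows up as a
logarithmically divergent integral. We find a similar dichotomy and a similar pairing at
the endpoint of nonlinear scattering theory, and solve $(a)$ and $(b)$.

\subsection{Main results}
Under \eqref{eq:V} there are two threshold types (Lemma~\ref{lem:zero}).
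\begin{itemize}
\item Zero is a \emph{regular point} if $H\phi=0$ has no nonzero solution in
$\dot H^1(\R^3)$. Then $\psi$ denotes the bounded solution of $H\psi=0$ that
tends to $1$ at infinity. This is the type of $-\Delta$.
\item Otherwise zero is a \emph{resonance}, and the solutions in $\dot H^1$ are
the multiples of a positive function $\psi$. We normalize $\psi$ and choose the
origin so that $\psi(x)=|x|^{-1}+O(|x|^{-3})$ at infinity.
\end{itemize}
We write
\[
M=M(t,x)=e^{i|x|^2/4t},\qquad
\|f\|_{\Sigma^k}=\|f\|_{H^k}+\|\la x\ra^kf\|_{2}.
\]
The first theorem treats matching threshold types. Put
$\ell_p(t)=\int_1^ts^{-3(p-1)/2}\,ds$. Then $\ell_{5/3}(t)=\log t$, while
$\ell_p(t)$ has a finite limit for $p>5/3$.

\begin{theorem}\label{thm:regular}
Suppose that zero is a regular point of $H$, and let $p\ge5/3$. If
$\ep=\|u_0\|_{\Sigma^2}$ is small enough, then \eqref{eq:NLS} has a unique
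solution $u\in C([0,\infty);\Sigma^2)$, and
\[
\|u(t)\|_\infty\les\ep\la t\ra^{-3/2}.
\]
There is a continuous function $W$ with $\|W\|_\infty\les\ep$ and
$\|W\|_2=\|u_0\|_2$ such that
\[
u_{\rm as}(t,x)=t^{-3/2}M(t,x)\,W(x/t)\,
e^{-i\kappa|W(x/t)|^{p-1}\ell_p(t)}
\]
satisfies
\begin{equation}\label{eq:as}
\|u(t)-\psi\,u_{\rm as}(t)\|_\infty\les\ep\,t^{-3/2-1/5}\quad(t\ge2),
\qquad
\lim_{t\to\infty}\|u(t)-u_{\rm as}(t)\|_2=0 .
\end{equation}
\end{theorem}

Now let zero be a resonance. Fix a nonzero function $k\ge0$ in
$C_c^\infty(\{1<|x|<2\})$. For $j\ge0$ let $k_j$ be the multiple of
$k(2^{-j}x)$ with $\int k_j\psi=1$. Decompose the solution as
\begin{equation}\label{eq:dec}
u=t^{-1/2}Mv,\qquad v(t)=c(t)\psi+z(t),\qquad c(t)=\int v(t)k_0\,dx ,
\end{equation}
and set $b=4\pi^{3/2}e^{i\pi/4}$. For $1<p<5$, small data in $\Sigma^1$ give
global solutions by the conservation laws.

\begin{theorem}\label{thm:resonant}
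Suppose that zero is a resonance of $H$, and let $2\le p<5$. There are
$\delta,C_0>0$ such that the following holds if $\ep=\|u_0\|_{\Sigma^1}>0$ is
small enough.

\smallskip\noindent\emph{(i)} If $p>2$, there is $A\in\C$ such that, for
$t\ge2$,
\[
|c(t)-A|+t^{1/4}\|z(t)\|_6\les\ep t^{-\delta},\qquad
bA=\int u_0\psi\,dx+O(\ep^p).
\]

\smallskip\noindent\emph{(ii)} If $p=2$ and $\kappa=1$, then either
$|c(t)|+t^{1/4}\|z(t)\|_6\les\ep t^{-\delta}$ for $t\ge2$, or
\begin{equation}\label{eq:universal}
\lim_{t\to\infty}|c(t)|\log^2t=4\sqrt{2\pi},\qquad
t^{1/4}\|z(t)\|_6=o(\log^{-2}t).
\end{equation}
The second alternative holds whenever $|\int u_0\psi\,dx|\ge C_0\ep^2$.

\smallskip
In both \emph{(i)} and \emph{(ii)}, $e^{itH}u(t)$ converges in $L^2$ as
$t\to\infty$.
\end{theorem}

In particular, \eqref{eq:universal} gives
$\sqrt t\,\log^2t\,\|u(t)\|_6\to4\sqrt{2\pi}\,\|\psi\|_6$. Since
$\|\psi\|_{L^2(|x|\le\sqrt t)}\sim t^{1/4}$, part (i) says that $v$ is close to
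$A\psi$ in the whole parabolic region:
\begin{equation}\label{eq:lin}
\|v(t)-A\psi\|_{L^2(|x|\le\sqrt t)}=o(t^{1/4}).
\end{equation}
This is how linear solutions behave. The next theorem shows that the condition
$p>2$ is sharp.

\begin{theorem}\label{thm:negative}
Suppose that zero is a resonance of $H$.

\smallskip\noindent\emph{(i)} Let $1<p\le2$. No solution
$u\in C([0,\infty);H^1)$ of \eqref{eq:NLS}, of any size, satisfies
\eqref{eq:lin} with $A\ne0$.

\smallskip\noindent\emph{(ii)} Let $p=2$, $\kappa=-1$ and $u_0=\ep\varphi$,
where $\|\varphi\|_{\Sigma^1}=1$ and $\int\varphi\psi\,dx\ne0$. There is
$C=C(V,\varphi)$ such that, for all small $\ep>0$,
\[
\sup_{2\le t\le\exp(C/\sqrt\ep)}t^{1/2}\|u(t)\|_6\ge C^{-1}\sqrt\ep .
\]
Thus the bound $\|u(t)\|_6\les\ep t^{-1/2}$, valid for $2<p<5$, fails.
\end{theorem}

Table~\ref{tab} collects these results.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
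\begin{tabular}{|l|l|l|}
\hline
\textbf{Zero type}&\textbf{Power}&\textbf{Small solutions}\\ \hline
Regular&$p>5/3$&linear asymptotics, decay $t^{-3/2}$\\ \cline{2-3}
&$p=5/3$&logarithmic phase, decay $t^{-3/2}$\\ \hline
Resonance&$2<p<5$&linear asymptotics, decay $t^{-1/2}$\\ \cline{2-3}
&$p=2$, defocusing&universal decay $t^{-1/2}\log^{-2}t$\\ \cline{2-3}
&$p=2$, focusing&amplification from $\ep$ to $\sqrt\ep$\\ \cline{2-3}
&$1<p<2$&linear asymptotics impossible\\ \hline
\end{tabular}
\smallskip
\caption{Long-time behavior for \eqref{eq:NLS}. In the resonant rows
$u_0=\ep\varphi$ with $\int\varphi\psi\ne0$.}\label{tab}
\end{table}

\begin{remark}[{\it Why the exponent moves}]
A resonant linear solution has size $t^{-1}$, instead of $t^{-3/2}$, at
$|x|\sim\sqrt t$. So $|u|^{p-1}$ is integrable in time there only for $p>2$.
At $p=2$ one more logarithm appears, because $\psi$ just fails to lie in $L^3$.
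The region involved carries vanishing mass, which is why scattering in $L^2$
does not detect the transition.

A similar dependence on the positive zero-energy solution is known for the
Fujita exponent of heat equations \cite{IK}. Logarithmic gains in decay are
known for dissipative nonlinearities \cite{Shimomura}. Equation \eqref{eq:NLS}
is Hamiltonian, and its damping comes from the phase $e^{i\pi/4}$ of $b$.
\end{remark}

\begin{remark}[{\it Examples and scope}]
Every $V\ge0$ with the decay in \eqref{eq:V} is of regular type. Resonant
examples are $V=-\rho/\psi$ with $\psi=(-\Delta)^{-1}\rho$ and any nonzero
$\rho\ge0$ in $C_c^\infty$. In the resonant case we do not determine the true
asymptotics for $p<2$, or the fate of the focusing quadratic solutions after
the amplification.
\end{remark}

\subsection{Known results}
We recall the closest work on long-range equations with a potential in $\R^n$,
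where the free critical exponent is $1+2/n$.

$\bullet$ \textbf{Dimension $n=1$.}
Cuccagna, Georgiev and Visciglia \cite{CGV} treated $p>3$. Modified scattering
at $p=3$ is due to Delort \cite{Delort}, Naumkin \cite{Naumkin} and Germain,
Pusateri and Rousset \cite{GPR}. For resonant potentials see
\cite{CP,Polneau}. The linear decay rate in $L^\infty$ is $t^{-1/2}$ for both
threshold types, and the analysis of the potential rests on one-dimensional
scattering theory.

$\bullet$ \textbf{Dimension $n=2$.}
Georgiev and Li \cite{GL} proved decay and scattering for short-range powers
and a class of nonnegative potentials. The endpoint bounds for the linear wave
operators are classified in \cite{CMY}.

$\bullet$ \textbf{Dimension $n=3$.}
Li and Zhao \cite{LZ} proved decay and scattering for $p>5/3$ and a class of
regular potentials. The endpoint $p=5/3$ is the new case in
Theorem~\ref{thm:regular}. At that power Kawamoto and Mizutani \cite{KM}
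constructed solutions with a prescribed profile supported away from zero
frequency, for a class of potentials that includes long-range ones. In the
Cauchy problem zero frequency cannot be avoided. Xie \cite{Xie} recently proved
modified scattering with external potentials for the Hartree equation, whose
nonlinearity is nonlocal. Pusateri and Soffer \cite{PS} treated a quadratic
equation with a large potential for which zero is regular.

$\bullet$ \textbf{Resonances in dimension $n=3$.}
The linear term $t^{-1/2}\psi\otimes\psi$ was identified by Jensen and Kato
\cite{JK}. Global dispersive estimates are in \cite{ES,Yajima,Beceanu}, and
endpoint bounds for wave operators are studied in \cite{CMY2}. We know of no
earlier determination of the nonlinear critical exponent in this case.

\subsection{Ideas of the proof}
The theorems are deduced from three propositions.

\subsubsection*{Regular case}
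Write $u=t^{-3/2}Mw$. Then
\begin{equation}\label{eq:w}
i\bigl(\partial_t+t^{-1}x\cdot\nabla\bigr)w=Hw+\kappa t^{-3(p-1)/2}F(w).
\end{equation}

\begin{proposition}\label{pro:regular}
In the setting of Theorem~\ref{thm:regular} there is $X_0>0$ with the following
property. If the solution exists on $[0,t]$ with $t\ge2$, and
$X=\sup_{[2,t]}\|w\|_\infty\le X_0$, then
$\|Hw(t)\|_2\les(\ep+X)\,t^{-9/20}$.
\end{proposition}

We commute the equation with $t^2MH\overline M$, whose fractional powers were
introduced in \cite{CGV}. We can use this second-order operator itself, although
$F$ is only of class $C^{1,2/3}$, because of an exterior version of the
inequalities of Bourdaud \cite{Bourdaud} and Lions and Villani \cite{LV}.
Since the threshold types match, $w$ is close to $\psi$ times a function whose
free Laplacian is $Hw$. Averaging at the scale $\sqrt t$, in the spirit of
\cite{LS,IT}, then gives the usual ordinary differential equation.

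\subsubsection*{Resonant case}
Let $\K(f,g)=\int(\nabla f\cdot\nabla\bar g+Vf\bar g)\,dx$ and
$\K(f)=\K(f,f)$. With $v$ as in \eqref{eq:dec}, put
\[
N(t)=t^{1/4}\K(v(t))^{1/2},\qquad m(t)=\int u(t)\psi\,dx .
\]
The form $\K$ vanishes on $\psi$, so $N$ measures only the remainder $z$. The
singular term $c\psi$ is tracked by the pairing $m$. In the next two
propositions $2\le p<5$ and $u\in C([0,\infty);\Sigma^1)$ solves
\eqref{eq:NLS}.

\begin{proposition}\label{pro:energy}
Let $3\le T\le T'\le2T$ and $S=\sup_{[T,T']}(|c|+N)\le1$. For $t\in[T,T']$,
\[
N(t)^2\le\Bigl(\frac Tt\Bigr)^{1/2}N(T)^2+\frac1{100}\sup_{[T,T']}N^2
+C\log T\,\bigl(T^{-1/2}+T^{1-p/2}S^{p-1}\bigr)S^2 .
\]
\end{proposition}

\begin{proposition}\label{pro:moment}
For $t\ge3$ we have $|m-bc|\les N+t^{-1/2}|c|$, and
\[
m'(t)=
\begin{cases}
O\bigl(t^{-p/2}(|c|+N)^p\bigr),&p>2,\\[3pt]
-2\pi i\kappa\,\dfrac{\log t}{t}\,|c|c+O\bigl(t^{-1}(|c|+N)^2\bigr),&p=2.
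\end{cases}
\]
\end{proposition}

Proposition~\ref{pro:energy} comes from the pseudo-conformal law of Ginibre and
Velo \cite{GV}, in which two terms are too large to estimate directly. The
first is the virial of the potential, which is neither small nor of one sign.
We write it as a time derivative up to a small error. For this we move the
resonant amplitude from scale $1$ to scale $\sqrt t$ by a telescoping identity,
and approximate the remaining compact form by commutators. The approximation is
a dual form of the RAGE theorem. The second term is the nonlinear energy. We
subtract its low-frequency part, which is almost conserved, an idea related to
the $I$-method \cite{CKSTT}.

For $p=2$ the two propositions reduce the dynamics to
\[
\frac{dm}{dL}\approx-\frac{\kappa e^{i\pi/4}}{8\pi^2}\,L\,|m|m,
\qquad L=\log t,
\]
which explains both \eqref{eq:universal} and the time $\exp(C/\sqrt\ep)$.

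\subsection{Notations}
\begin{itemize}
\item Implicit constants may depend on $V$, $p$ and fixed cutoff functions.
\item $\|\cdot\|_q$ is the norm of $L^q(\R^3)$,
$\la f,g\ra=\int f\bar g\,dx$, and $\la x\ra=(1+|x|^2)^{1/2}$.
\item $\dot H^1=\{f\in L^6:\nabla f\in L^2\}$, and $\Gamma$ is convolution with
$(4\pi|x|)^{-1}$.
\item $\Lambda=x\cdot\nabla+1$ and $\Vt=2V+x\cdot\nabla V$. Thus
$[H,x\cdot\nabla]=2H-\Vt$.
\end{itemize}

Section~\ref{sec:pre} collects preliminary facts, and
Section~\ref{sec:regular} treats the regular case.
Sections~\ref{sec:res1} and~\ref{sec:res2} prove the positive results in the
resonant case, and Section~\ref{sec:neg} proves the negative ones. The lemmas
of Section~\ref{sec:pre} are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Zero-energy solutions and linear estimates}

\begin{lemma}\label{lem:zero}
Under \eqref{eq:V}, the operator $H$ has no eigenvalues.

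\smallskip\noindent\emph{(i)} Let zero be regular. There is a bounded solution
$\psi$ of $H\psi=0$ that tends to $1$ at infinity. For $w\in H^2$ and
$w^\flat=w+\Gamma(Vw)$,
\begin{gather}
|w^\flat(x)-w^\flat(x')|\les|x-x'|^{1/2}\|Hw\|_2,\qquad
|w(x)-w^\flat(x)|\les\la x\ra^{-1}\|w\|_\infty,\label{eq:flat1}\\
\|w-\psi w^\flat\|_\infty\les\|Hw\|_2,\label{eq:flat2}\\
\|\nabla^2w\|_{L^2(|x|>r)}\les\|Hw\|_2+\la r\ra^{-3/2}\|w\|_\infty
\qquad(r\ge0).\label{eq:flat3}
\end{gather}

\smallskip\noindent\emph{(ii)} Let zero be a resonance. The solutions of
$H\phi=0$ in $\dot H^1$ are the multiples of a positive $C^1$ function $\psi$.
After a normalization and a translation,
\begin{equation}\label{eq:psi}
|\partial^\alpha(\psi-|x|^{-1})|\les|x|^{-3-|\alpha|}
\qquad(|\alpha|\le1,\ |x|\ge1).
\end{equation}
The function $\theta=\Lambda\psi$ satisfies
\begin{equation}\label{eq:theta}
H\theta=-\Vt\psi,\qquad|\theta|+\la x\ra|\nabla\theta|\les\la x\ra^{-3}.
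\end{equation}
For every $f\in\dot H^1$ we have $\K(f,\psi)=0$ and
\begin{equation}\label{eq:coercive}
\K(f)\sim\|\nabla(f-\la f,k_0\ra\psi)\|_2^2 .
\end{equation}
\end{lemma}

Goldberg and Schlag \cite{GS} proved that
$\|e^{itH}P_{\rm ac}(H)\|_{L^1\to L^\infty}\les|t|^{-3/2}$ on $\R^3$ if
$|V|\les\la x\ra^{-\beta}$ with $\beta>3$ and zero is neither an eigenvalue nor
a resonance. We need only the following consequence.

\begin{lemma}\label{lem:TT}
If zero is regular, then for every bounded interval $I$,
\[
\Bigl\|\int_Ie^{isH}G(s)\,ds\Bigr\|_2
\les|I|^{1/2}\sup_{s\in I}\bigl(\|G(s)\|_1+\|G(s)\|_2\bigr).
\]
\end{lemma}

\subsection{The nonlinearity and the Cauchy problem}
Let $Q[w]=|w|^{-1/3}|\nabla w|^2$ where $w\ne0$, and $Q[w]=0$ elsewhere.

\begin{lemma}\label{lem:comp}
Let $w\in H^2(\R^3)$. For all $r\ge0$,
\begin{equation}\label{eq:Q}
\|Q[w]\|_{L^2(|x|>r)}\les\|w\|_\infty^{2/3}\|\nabla^2w\|_{L^2(|x|>r)}.
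\end{equation}
If $p\ge5/3$, then $F(w)\in H^2$ and, almost everywhere,
\begin{equation}\label{eq:chain}
|\Delta F(w)|\les\|w\|_\infty^{p-1}|\Delta w|+\|w\|_\infty^{p-5/3}Q[w].
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:local}
Let $p\ge5/3$ and $u_0\in\Sigma^2$. Then \eqref{eq:NLS} has a unique maximal
solution in $C(\Sigma^2)\cap C^1(L^2)$. It conserves mass and continues as long
as $\|u\|_\infty$ stays bounded. For each $T_0$ and all small
$\ep=\|u_0\|_{\Sigma^2}$, it satisfies $\|u(t)\|_{\Sigma^2}\le C(T_0)\ep$ on
$[0,T_0]$.
\end{lemma}

For $1<p<5$ and $u_0\in\Sigma^1$ we use the standard theory
\cite[Chapter 4 and Section 6.5]{Cazenave}. The solution lies in
$C(\Sigma^1)\cap C^1(H^{-1})$. It conserves the mass and the energy
$\K(u)+\frac{2\kappa}{p+1}\|u\|_{p+1}^{p+1}$. With
$D=\Im\int\bar u\,x\cdot\nabla u\,dx$, it satisfies the virial identities
\[
\frac d{dt}\|xu\|_2^2=4D,\qquad
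D'=2\|\nabla u\|_2^2-\int(x\cdot\nabla V)|u|^2\,dx
+\frac{3\kappa(p-1)}{p+1}\|u\|_{p+1}^{p+1}.
\]
If $\ep=\|u_0\|_{\Sigma^1}$ is small, it follows that $u$ is global, with
$\|u(t)\|_{H^1}\les\ep$ and $\|xu(t)\|_2\les\ep\la t\ra$.

For $t>0$ the function $v=t^{1/2}\overline Mu$ lies in
$C(\Sigma^1)\cap C^1(H^{-1})$ and solves
\begin{equation}\label{eq:v}
i\bigl(\partial_t+t^{-1}\Lambda\bigr)v=Hv+\kappa t^{-(p-1)/2}F(v).
\end{equation}
Since $t\K(v)=t^2\K(u)-tD+\frac14\|xu\|_2^2$, the identities above give the
pseudo-conformal law
\begin{equation}\label{eq:pc}
\frac d{dt}\bigl(t\K(v)+tP\bigr)=\int\Vt|v|^2\,dx+\frac{7-3p}2P,
\qquad
P=\frac{2\kappa\|v\|_{p+1}^{p+1}}{(p+1)\,t^{(p-1)/2}} .
\end{equation}

\section{Estimates at a regular point}\label{sec:regular}

In this section zero is a regular point of $H$ and $p\ge5/3$.

\subsection{The proof of Proposition~\ref{pro:regular}}
Multiplication by $M$ preserves $\Sigma^2$, so $w\in C(\Sigma^2)\cap C^1(L^2)$
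for $t>0$. Apply $H$ to \eqref{eq:w} and use $[H,x\cdot\nabla]=2H-\Vt$. We find
that $U=t^{1/2}MHw\in C(L^2)$ solves, in distributions,
\[
i\partial_tU=HU+t^{-1/2}MG,\qquad
G=i\Vt w+\kappa t^{1-3(p-1)/2}HF(w).
\]
By Lemma~\ref{lem:comp}, $G$ is locally bounded in $L^2$, so Duhamel's formula
holds.

Take $[T,T']\subset[2,t]$ with $T'\le2T$. Put $Y=\sup_{[T,T']}\|U\|_2$ and
$r_0=T^{1/3}$. We may assume $X\le1$. By \eqref{eq:chain} we can write
$G=G_1+G_2$ on $[T,T']$, where
\[
|G_1|\les X^{2/3}|Hw|+Q[w]\mathbf 1_{|x|>r_0},\qquad
|G_2|\les X\la x\ra^{-\beta}+Q[w]\mathbf 1_{|x|\le r_0}.
\]
By \eqref{eq:Q} and \eqref{eq:flat3},
\[
\|Q[w]\|_{L^2(|x|>r)}\les X^{2/3}\bigl(T^{-1/2}Y+\la r\ra^{-3/2}X\bigr)
\qquad(r\ge0).
\]
The choice $r=r_0$ gives $\|G_1\|_2\les T^{-1/2}X^{2/3}(Y+X)$. The
Cauchy--Schwarz inequality on the unit ball and on dyadic shells gives
\[
\|Q[w]\|_{L^1(|x|\le r_0)}
\les X^{2/3}\sum_{1\le2^j\le r_0}\bigl(2^{3j/2}T^{-1/2}Y+X\bigr)
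\les X^{2/3}Y+X\log T .
\]
Together with the case $r=0$, this shows
$\|G_2\|_1+\|G_2\|_2\les X^{2/3}Y+X\log T$. We estimate the Duhamel integral of
$G_1$ by Minkowski's inequality and that of $G_2$ by Lemma~\ref{lem:TT}. The
result is
\[
Y\le\|U(T)\|_2+C\bigl(X^{2/3}Y+X\log T\bigr).
\]
If $X_0$ is small, then $Y\le2^{1/20}\|U(T)\|_2+CX\log T$. We iterate over
$T=2,4,8,\dots$, starting from $\|U(2)\|_2\les\ep$. This gives
$\|U(t)\|_2\les(\ep+X)t^{1/20}$, which is the claim.\qed

\subsection{The proof of Theorem~\ref{thm:regular}}
We work on an interval $[2,t_1]$ on which $X=\sup\|w\|_\infty\le X_0$. Fix
$\eta\in C_c^\infty(\{|\zeta|<1\})$ with $\eta\ge0$ and $\int\eta=1$, and set
\[
\gamma(t,y)=\int w(t,ty+\sqrt t\,\zeta)\,\eta(\zeta)\,d\zeta,
\qquad \sigma(t)=(\ep+X)t^{-1/5}.
\]
Proposition~\ref{pro:regular} gives $t^{1/4}\|Hw\|_2+t^{-1/2}X\les\sigma$. The
mean of $\la x\ra^{-1}$ over any ball of radius $\sqrt t$ is $O(t^{-1/2})$. So
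\eqref{eq:flat1} implies
\begin{equation}\label{eq:osc}
|w^\flat(t,ty)-\gamma(t,y)|
+\int_{|\zeta|<1}|w(t,ty+\sqrt t\,\zeta)-\gamma(t,y)|\,d\zeta\les\sigma(t).
\end{equation}
Combined with \eqref{eq:flat2}, this gives, uniformly in $x$,
\begin{equation}\label{eq:wgamma}
w(t,x)=\psi(x)\gamma(t,x/t)+O(\sigma(t)).
\end{equation}

Along $x=ty+\sqrt t\,\zeta$ we have $dx/dt=x/t-\zeta/(2\sqrt t)$. Hence
\eqref{eq:w} and an integration by parts yield
\[
\partial_t\gamma=-i\int\bigl(Hw+\kappa\ell_p'F(w)\bigr)\eta\,d\zeta
+\frac1{2t}\int(w-\gamma)\Div(\zeta\eta)\,d\zeta .
\]
The term with $Hw$ is $O(t^{-3/4}\|Hw\|_2)$. Since $\ell_p'\le t^{-1}$ and $F$
is locally Lipschitz, \eqref{eq:osc} shows that
\begin{equation}\label{eq:ode}
\partial_t\gamma=-i\kappa\ell_p'(t)|\gamma|^{p-1}\gamma+O(t^{-1}\sigma(t)).
\end{equation}
In particular $|\partial_t|\gamma||\les t^{-1}\sigma$. Integrate this from a
time $T_0\ge2$, and use \eqref{eq:wgamma} and Lemma~\ref{lem:local}. We obtain
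\[
X\le C(T_0)\ep+CT_0^{-1/5}X .
\]
Choose $T_0$ large and then $\ep$ small. By continuity, the solution is global
and $X\les\ep$. This proves the decay estimate.

Now $|\gamma(t,y)|$ converges to some $a(y)$, uniformly and at the rate
$\ep t^{-1/5}$. For $s,s'\in[0,1]$ we have
$s|s^{p-1}-s'^{\,p-1}|\les|s-s'|$. So \eqref{eq:ode} gives
\[
\partial_t\bigl(e^{i\kappa a^{p-1}\ell_p(t)}\gamma\bigr)=O(\ep t^{-6/5}).
\]
The expression in parentheses converges uniformly to a continuous function $W$,
at the rate $\ep t^{-1/5}$, and $|W|=a$. With \eqref{eq:wgamma} this proves the
first part of \eqref{eq:as}.

Finally let $\widetilde w(t,y)=w(t,ty)$, so that
$\|\widetilde w(t)\|_2=\|u_0\|_2$. By \eqref{eq:w},
$\|\partial_t|\widetilde w|\|_2\le t^{-3/2}\|Hw\|_2$, which is integrable. Thus
$|\widetilde w(t)|$ converges in $L^2$. For $y\ne0$ we have $\psi(ty)\to1$, so
$e^{i\kappa|W|^{p-1}\ell_p}\widetilde w\to W$ almost everywhere. It follows
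that $\|W\|_2=\|u_0\|_2$. Almost everywhere convergence and equality of the
norms give convergence in $L^2$, which is the second part of
\eqref{eq:as}.\qed

\section{Resonant estimates I: the pseudo-conformal energy}\label{sec:res1}

In this section we prove Proposition~\ref{pro:energy}. We keep its notation and
put $R=\sqrt T$ and $L=\log T$. By \eqref{eq:coercive}, \eqref{eq:psi} and the
inequalities of Sobolev and Hardy, we have on $[T,T']$
\begin{equation}\label{eq:basic}
\begin{gathered}
\|\nabla z\|_2+\|z\|_6\les SR^{-1/2},\qquad\|v\|_6\les S,\\
\|v\|_{L^6(|x|>R)}+\bigl\||\nabla v|+|v|/|x|\bigr\|_{L^2(|x|>R)}
\les SR^{-1/2}.
\end{gathered}
\end{equation}

\subsection{The virial of the potential}
For a functional $\ell(f)=\la f,g\ra$ with $g\in H^1$, let
$\dot\ell(f)=-i\K(f,g)$ be its derivative along the linear flow. For a product
$a=\ell_1\overline{\ell_2}$ put
$\dot a=\dot\ell_1\overline{\ell_2}+\ell_1\overline{\dot\ell_2}$, and extend
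this linearly. Let $\mathcal X=\dot H^1/\C\psi$. By \eqref{eq:coercive} it is a
Hilbert space with inner product $\K$.

\begin{lemma}\label{lem:commutator}
Let $B$ be a compact quadratic form on $\mathcal X$. There is a finite linear
combination $a$ of products
$\la f,H\phi_1\ra\overline{\la f,H\phi_2\ra}$, with
$\phi_1,\phi_2\in C_c^\infty$, such that
$|B(f)-\dot a(f)|\le\frac1{100}\K(f)$ for all $f\in\dot H^1$.
\end{lemma}

\begin{proof}
Since $H$ has trivial kernel in $L^2$, the map $H^{1/2}$ extends from $H^1$ to
a unitary map $\mathcal X\to L^2$. It turns $B$ into a compact operator on
$L^2$. Put $e_j=H^{1/2}\phi_j$. The product in the statement becomes the form
of the rank-one operator $E=\la\cdot,e_1\ra e_2$, and its dot derivative
becomes the form of $i[H,E]$. So it suffices to show that these commutators
span a dense subspace of the compact operators.

The space $H^{1/2}C_c^\infty$ is a core for $H$. Indeed, $C_c^\infty$ is dense
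in the domain of $H^{3/2}$, which is the Sobolev space of order three because
$V\in W^{1,\infty}$. Moreover $H^{1/2}D(H^{3/2})$ contains every vector with
compact spectral support in $(0,\infty)$.

Let $\mathcal T$ be a trace class operator that annihilates all the
commutators. Then $\la\mathcal THe_2,e_1\ra=\la\mathcal Te_2,He_1\ra$ on the
core, and hence on $D(H)$. So $\mathcal T$ commutes with $e^{itH}$, and so does
$\mathcal T^*\mathcal T$. An eigenspace of $\mathcal T^*\mathcal T$ for a
positive eigenvalue would be finite-dimensional and invariant under $e^{itH}$.
It would then contain an eigenvector of $H$, contrary to Lemma~\ref{lem:zero}.
Thus $\mathcal T=0$, and the Hahn--Banach theorem gives the density.
\end{proof}

\begin{lemma}\label{lem:virial}
For $t\in[T,T']$,
\[
\Bigl|\int_T^t\!\!\int\Vt|v|^2\,dx\,ds\Bigr|
\le\frac1{100}\int_T^t\K(v)\,ds+CL\bigl(S^2+T^{(3-p)/2}S^{p+1}\bigr).
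\]
\end{lemma}

\begin{proof}
\emph{Step 1: an algebraic decomposition.}
In this step $v$ is any element of $\dot H^1$. Put
\[
c_j=\la v,k_j\ra,\qquad z=v-c_0\psi,\qquad\lambda=\la\psi,\theta\ra,\qquad
d=\la v,\theta-\lambda k_0\ra .
\]
The function $k_j$ is supported in $|x|\sim2^j$, with $|k_j|\les2^{-2j}$ and
$|Hk_j|\les2^{-4j}$. Since $c_j-c_0=\la z,k_j\ra$ and
$\dot c_j=-i\la z,Hk_j\ra$, H\"older's inequality gives
\begin{equation}\label{eq:cj}
|c_j-c_0|\les2^{j/2}\K(v)^{1/2},\qquad|\dot c_j|\les2^{-3j/2}\K(v)^{1/2}.
\end{equation}
By \eqref{eq:theta}, we have $\int\Vt\psi^2=-\K(\psi,\theta)=0$ and
\[
\la z,\Vt\psi\ra=-\K(v,\theta)=-i(\lambda\dot c_0+\dot d).
\]
Therefore
\begin{equation}\label{eq:vir1}
\int\Vt|v|^2=\int\Vt|z|^2+2\lambda\Im(\bar c_0\dot c_0)
+2\Im(\bar c_0d)^{\cdot}-2\Im(\overline{\dot c_0}\,d).
\end{equation}
The second term is not bounded by $\K(v)$. We move it to larger scales by the
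identity
\begin{gather*}
\Im(\bar c_j\dot c_j)-\Im(\bar c_{j+1}\dot c_{j+1})
=\Im(\bar c_{j+1}c_j)^{\cdot}+B_j,\\
B_j=\Im\bigl(\overline{(c_j-c_{j+1})}\,(\dot c_j+\dot c_{j+1})\bigr).
\end{gather*}
The functionals $d$, $\dot c_j$ and $c_j-c_{j+1}$ vanish on $\psi$. So $B_j$ is
a finite-rank form on $\mathcal X$, and $|B_j|\les2^{-j}\K(v)$ by
\eqref{eq:cj}. Since $\Vt\in L^{3/2}$, the form
\[
B=\int\Vt|z|^2-2\Im(\overline{\dot c_0}\,d)+2\lambda\sum_{j\ge0}B_j
\]
is compact on $\mathcal X$. Let $a$ be given by Lemma~\ref{lem:commutator}. It
does not depend on $T$. Choose $n$ with $2^n\le R<2^{n+1}$, and set
\[
a_T=a+2\Im(\bar c_0d)+2\lambda\sum_{j<n}\Im(\bar c_{j+1}c_j).
\]
Then \eqref{eq:vir1} becomes
\begin{equation}\label{eq:vir2}
\int\Vt|v|^2=\dot a_T+(B-\dot a)+2\lambda\Im(\bar c_n\dot c_n)
-2\lambda\sum_{j\ge n}B_j .
\end{equation}

\emph{Step 2: integration in time.}
Now let $v$ be the solution. By \eqref{eq:cj}, the last two terms of
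\eqref{eq:vir2} are $O(S^2/T)$. The second term is bounded by $\K(v)/100$.

The form $a_T$ is a sum of $O(L)$ products of functionals
$\ell=\la\cdot,g\ra$. Each $g$ is either a $k_j$ with $2^j\le R$, or one of
finitely many fixed functions with $g\in H^1\cap L^\infty$ and
$g,\,x\cdot\nabla g\in L^{6/5}$. In both cases \eqref{eq:basic} gives
\[
|\la v,g\ra|+|\la v,x\cdot\nabla g\ra|\les S,\qquad
|\la F(v),g\ra|\le\|v\|_6^p\|g\|_{6/(6-p)}\les S^p .
\]
Here we used $\|k_j\|_{6/(6-p)}\les2^{j(1-p/2)}$ and $p\ge2$. Since
$\Lambda^*=-x\cdot\nabla-2$, equation \eqref{eq:v} shows that
\[
\frac d{dt}\ell(v)=\dot\ell(v)+O\bigl(T^{-1}S+T^{-(p-1)/2}S^p\bigr).
\]
So the integral over $[T,t]$ of the dot derivative of each product is
$O(S^2+T^{(3-p)/2}S^{p+1})$. Summing over the products proves the lemma.
\end{proof}

\subsection{The nonlinear energy}
For $t\in[T,T']$ define $g^\sharp(x)=(t/T)g(tx/T)$, and let
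$I(g)=\|g\|_{p+1}^{p+1}$. By \eqref{eq:v},
\begin{equation}\label{eq:sharp}
i\partial_tv^\sharp=(Hv)^\sharp+\kappa t^{-(p-1)/2}(t/T)^{1-p}F(v^\sharp).
\end{equation}

\begin{lemma}\label{lem:nonlinear}
For $t\in[T,T']$ we have $|I(v^\sharp(t))-I(v^\sharp(T))|\les LS^{p+1}$.
\end{lemma}

\begin{proof}
Write $v^\sharp=f+h$, where
\[
f=e^{T\Delta}v^\sharp,\qquad h=-\int_0^T\Delta e^{s\Delta}v^\sharp\,ds .
\]
Since $1\le t/T\le2$, the bounds \eqref{eq:basic} also hold for $v^\sharp$ and
$z^\sharp$. We have $|\nabla\psi^\sharp|\les|x|^{-2}$ and
$\|e^{s\Delta}|x|^{-2}\|_2=Cs^{-1/4}$. Hence
\begin{equation}\label{eq:heat}
\|\nabla e^{s\Delta}v^\sharp\|_2\les Ss^{-1/4}\qquad(0<s\le T).
\end{equation}
The usual heat kernel bounds now give
\begin{gather*}
\|f\|_6+\|\nabla f\|_2\les SR^{-1/2},\qquad\|f\|_\infty\les SR^{-1},\qquad
\|\nabla F(f)\|_2\les S^pR^{-3/2},\\
\|h\|_2\les SR^{1/2},\qquad\|h\|_6\les S,\qquad
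\|h\|_{L^6(|x|>R)}\les SR^{-1/2}.
\end{gather*}
By interpolation, $\|h\|_{L^3(|x|>R)}\les S$. On $|x|\le R$ we write
$h=c\psi^\sharp+z^\sharp-f$ and get $\|h\|_{L^3(|x|\le R)}\les SL^{1/3}$.
Another interpolation gives
\[
\|h\|_{p+1}^{p+1}\les LS^{p+1},\qquad\|h\|_p^p\les RS^p .
\]

We first compare $I(v^\sharp)$ with $I(f)$. By Taylor's formula,
\[
|I(v^\sharp)-I(f)|\les|\la h,F(f)\ra|+\|f\|_\infty^{p-1}\|h\|_2^2
+\|h\|_{p+1}^{p+1}.
\]
An integration by parts and \eqref{eq:heat} give
\[
|\la h,F(f)\ra|\les\|\nabla F(f)\|_2\int_0^TSs^{-1/4}\,ds\les S^{p+1}.
\]
Thus $|I(v^\sharp)-I(f)|\les LS^{p+1}$.

It remains to show that $|\frac d{dt}I(f)|\les S^{p+1}/T$. We have
\[
\frac d{dt}I(f)=(p+1)\Im\bigl\la i\partial_tv^\sharp,\,e^{T\Delta}F(f)\bigr\ra .
\]
Insert \eqref{eq:sharp}. Since $Hv=Hz$ and $\K$ is bounded on $\dot H^1$, the
first term contributes
$O(\|\nabla z\|_2\|\nabla F(f)\|_2)=O(S^{p+1}/T)$. The second term has a real
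coefficient of size $O(R^{-1})$. As $\la F(f),e^{T\Delta}F(f)\ra$ is real,
\begin{align*}
\bigl|\Im\la F(v^\sharp),e^{T\Delta}F(f)\ra\bigr|
&\les\int\bigl(|f|^{p-1}|h|+|h|^p\bigr)\,e^{T\Delta}|f|^p\,dx\\
&\les\|h\|_2\|f\|_6^3\|f\|_\infty^{2p-4}+\|h\|_p^p\|f\|_\infty^p
\les S^{2p}R^{-1}.
\end{align*}
Since $S\le1$, this contribution is also $O(S^{p+1}/T)$.
\end{proof}

\subsection{The proof of Proposition~\ref{pro:energy}}
Let $\alpha=(7-3p)/2$. By scaling,
$tP=\frac{2\kappa}{p+1}T^{p-2}t^\alpha I(v^\sharp(t))$. Consider
\[
tP(t)-TP(T)-\alpha\int_T^tP\,ds .
\]
It vanishes if $I(v^\sharp)$ is replaced by the constant $I(v^\sharp(T))$. By
Lemma~\ref{lem:nonlinear} it is therefore $O(T^{(3-p)/2}LS^{p+1})$. Now
integrate \eqref{eq:pc} and apply Lemma~\ref{lem:virial}. Since
$\K(v)=t^{-1/2}N^2$, we obtain
\[
\sqrt t\,N(t)^2\le\sqrt T\,N(T)^2+\frac{\sqrt T}{100}\sup_{[T,T']}N^2
+CL\bigl(S^2+T^{(3-p)/2}S^{p+1}\bigr).
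\]
Dividing by $\sqrt t$ completes the proof.\qed

\section{Resonant estimates II: the threshold amplitude}\label{sec:res2}

\subsection{The proof of Proposition~\ref{pro:moment}}
Fix $t\ge3$, and put $R=\sqrt t$ and $S=|c(t)|+N(t)$. Then \eqref{eq:basic}
holds, with no restriction on the size of $S$. The integral defining $m$
converges, because $\la x\ra u$ and $\psi/\la x\ra$ lie in $L^2$. We shall use
\begin{equation}\label{eq:ibp}
\int\frac{Mg}{|x|}\,dx=2it\int(M-1)\frac{x\cdot\nabla g}{|x|^3}\,dx .
\end{equation}
This follows from $M/|x|=-2it\Div\bigl((M-1)x/|x|^3\bigr)$. By density it holds
for $g\in\Sigma^1$, and for $g\in W^{1,1}$ vanishing near the origin.

\smallskip\noindent\emph{Step 1: comparison of $m$ and $c$.}
We have $\sqrt t\,m=\int Mv\psi$. By \eqref{eq:psi}, $\psi-|x|^{-1}\in L^{6/5}$,
so replacing this factor $\psi$ by $|x|^{-1}$ costs $O(S)$. Apply
\eqref{eq:ibp} to $g=v$, and on its right side write
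\[
v=c|x|^{-1}+c(\psi-|x|^{-1})+z .
\]
The first term contributes
\[
-8\pi itc\int_0^\infty\frac{e^{ir^2/4t}-1}{r^2}\,dr
=4\pi c\int_0^\infty e^{ir^2/4t}\,dr=bc\sqrt t .
\]
The second contributes $O(|c|)$, because $t|M-1|\le|x|^2$ and
$\nabla(\psi-|x|^{-1})\in L^1$. Since $\|(M-1)|x|^{-2}\|_2=Ct^{-1/4}$, the
third contributes $O(t^{3/4}\|\nabla z\|_2)=O(\sqrt t\,N)$. Hence
$|m-bc|\les N+t^{-1/2}|c|$.

\smallskip\noindent\emph{Step 2: the equation for $m$.}
Let $\chi$ be a smooth cutoff, equal to $1$ on $|x|\le1$ and to $0$ on
$|x|\ge2$, and put $\chi_r=\chi(\cdot/r)$. Test \eqref{eq:NLS} against
$\chi_r\psi$ and let $r\to\infty$. Since $\chi_r\psi\to\psi$ in $\dot H^1$ and
$\K(u,\psi)=0$, we get
\begin{equation}\label{eq:mprime}
m'=-i\kappa\int F(u)\psi\,dx=-i\kappa t^{-p/2}J,\qquad
J=\int MF(v)\psi\,dx .
\end{equation}
If $4<p<5$, then $|J|\le\|v\|_6^p\|\psi\|_{6/(6-p)}\les S^p$. So let
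$2\le p\le4$, and split $J$ with the cutoff $\chi_R$.

In the outer part, replacing $\psi$ by $|x|^{-1}$ costs $O(S^p)$. Then
\eqref{eq:ibp} with $g=(1-\chi_R)F(v)\in W^{1,1}$ bounds the rest by a constant
times
\begin{align*}
R^2\int_{|x|>R}\frac{|v|^{p-1}}{|x|^2}\Bigl(|\nabla v|+\frac{|v|}{|x|}\Bigr)dx
&\les R^2(SR^{-1/2})^p\bigl\||x|^{-2}\bigr\|_{L^{6/(4-p)}(|x|>R)}\\
&\les R^{2-p}S^p\le S^p .
\end{align*}

For the inner part, note that $\|\psi\|_{L^q(|x|\le2R)}\les R$ for $q\ge3/2$.
Hence
\[
\int_{|x|\le2R}|z|^p\psi\,dx\les(SR^{-1/2})^pR\le S^p .
\]
If $p>2$, then $\psi\in L^{p+1}$, and we conclude that $|J|\les S^p$. If $p=2$,
we use $F(v)=|c|c\,\psi^2+O(|c|\psi|z|+|z|^2)$ together with
\begin{gather*}
\int_{|x|\le2R}\psi^2|z|\,dx\les R^{1/2}\|z\|_6\les S,\\
\int\chi_RM\psi^3\,dx=4\pi\log R+O(1)=2\pi\log t+O(1).
\end{gather*}
Thus $J=2\pi\log t\,|c|c+O(S^2)$. The proposition now follows from
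\eqref{eq:mprime}.\qed

\subsection{One dyadic step}
From now on $u\ne0$, and $s(t)=|m(t)|+N(t)$. By Proposition~\ref{pro:moment},
$s\sim|c|+N>0$ once $t$ exceeds a constant depending only on $V$.

\begin{lemma}\label{lem:step}
There are $\delta_0>0$ and $T_*\ge3$ with the following property. Let
$T\ge T_*$ and $L=\log T$, and suppose that
\[
s(T)\le\delta_0,\qquad
\omega:=L\bigl(T^{-1/2}+T^{1-p/2}s(T)^{p-1}\bigr)\le\delta_0 .
\]
Then, for $T\le t\le2T$,
\begin{gather}
s(t)\les s(T),\qquad
|m(t)-m(T)|\les LT^{1-p/2}s(T)^p\le\omega s(T),\label{eq:step1}\\
N(t)\les N(T)+\sqrt\omega\,|m(T)|,\qquad
N(2T)\le0.9\,N(T)+C\sqrt\omega\,|m(T)|.\label{eq:step2}
\end{gather}
If $p=2$ and $\nu=\log2/(8\sqrt2\,\pi^2)$, then, with the right side evaluated
at $T$,
\begin{equation}\label{eq:step3}
|m(2T)|=|m|-\kappa\nu L|m|^2+O\bigl(s^2+LsN+L\sqrt\omega\,s^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
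Let $T\le T'\le2T$, and suppose that $S=\sup_{[T,T']}(|c|+N)\le Ks(T)$, where
$K$ is a large constant and $K\delta_0\le1$. Propositions~\ref{pro:energy}
and~\ref{pro:moment} give
\begin{gather*}
\sup_{[T,T']}N^2\le\tfrac{100}{99}N(T)^2+C_K\,\omega s(T)^2,\\
\sup_{[T,T']}|m-m(T)|\le C_KLT^{1-p/2}s(T)^p .
\end{gather*}
Hence $S\le(C_1+C_K\sqrt\omega)s(T)$, with $C_1$ independent of $K$. Take
$K=4C_1$ and then $\delta_0$ small. By continuity the bound $S\le Ks(T)$ holds
up to $T'=2T$. This proves \eqref{eq:step1} and the first part of
\eqref{eq:step2}. The second part follows from Proposition~\ref{pro:energy} at
$t=2T$, since $2^{-1/2}+\frac1{99}<0.85^2$ and $\omega$ is small.

Let $p=2$. On $[T,2T]$ we now have
$c(t)=m(T)/b+O(N(T)+\sqrt\omega\,s(T))$. Since $b|b|=16\pi^3e^{i\pi/4}$,
integrating the equation for $m'$ gives
\[
m(2T)=m\Bigl(1-\kappa e^{i\pi/4}\frac{\log2}{8\pi^2}L|m|\Bigr)
+O\bigl(s^2+LsN+L\sqrt\omega\,s^2\bigr).
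\]
Here $L|m|\le\omega$, and $|1-e^{i\pi/4}x|=1-x/\sqrt2+O(x^2)$ for small real
$x$. This proves \eqref{eq:step3}.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:resonant}}\label{sec:proofres}
Let $T_n=2^nT_0$, where $T_0\ge T_*$ is fixed before $\ep$. Write $L_n$, $N_n$,
$s_n$, $\omega_n$ for the values at $T=T_n$, and put $\mu_n=|m(T_n)|$. The
bounds of Section~\ref{sec:pre} give $|c|+s\les\ep$ on $[2,T_0]$. By
\eqref{eq:mprime}, $|m'|\les\|u\|_p^p\les\ep^p$, so
$m(T_0)=\int u_0\psi+O(\ep^p)$. Recall also that $t^{1/4}\|z\|_6\les N$.

\smallskip\noindent\emph{Case 1: $p>2$.}
Take $T_0$ large. As long as $s_n\le\delta_0$, we have
$\omega_n\le L_n(T_n^{-1/2}+T_n^{1-p/2})\le\delta_0$, and Lemma~\ref{lem:step}
gives $s_{n+1}\le(1+C\sqrt{\omega_n})s_n$. The product of these factors
converges, so $s_n\les\ep$ for all $n$. By \eqref{eq:step2},
$N(t)\les\ep t^{-\delta}$ for some $\delta>0$. By \eqref{eq:step1}, $m(t)$
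converges at a power rate to a limit $m_\infty=\int u_0\psi+O(\ep^p)$.
Proposition~\ref{pro:moment} now gives (i), with $A=m_\infty/b$.

\smallskip\noindent\emph{Case 2: $p=2$.}
We first allow both signs of $\kappa$. Fix, in this order, a small
$\delta_1>0$, a number $\delta_2\le\delta_0$ much smaller than $\delta_1^2$,
and a large $T_0$ with $L_nT_n^{-1/2}\le\delta_2/2$ for all $n$. Call $n$
\emph{good} if $L_ns_n\le\delta_2/2$. For good $n$ we have
$\omega_n\le\delta_2$, and Lemma~\ref{lem:step} applies. Let $n_1\le\infty$ be
the first index with $N_n\le\delta_1\mu_n$.

If $n<n_1$ is good, then $s_n\le(1+\delta_1^{-1})N_n$, and \eqref{eq:step2}
gives $N_{n+1}\le0.95N_n$. By induction and \eqref{eq:step1}, for small $\ep$
every finite $n\le n_1$ is good and
\begin{equation}\label{eq:phase1}
s_n\les\ep\,(0.95)^n,\qquad
\Bigl|m(T_n)-\int u_0\psi\,dx\Bigr|\les\ep^2 .
\end{equation}
If $n_1=\infty$, this gives $s(t)\les\ep t^{-\delta}$ and
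$|\int u_0\psi|\les\ep^2$. This is the first alternative in (ii). It also shows
that $n_1<\infty$ when $|\int u_0\psi|\ge C_0\ep^2$ with $C_0$ large.

Suppose that $n_1<\infty$, and put $r_n=N_n/\mu_n$. If $n$ is good and
$r_n\le\delta_1$, Lemma~\ref{lem:step} gives
$\mu_{n+1}=\mu_n(1+O(\omega_n))$ and
\begin{gather}
r_{n+1}\le0.95\,r_n+C\sqrt{\omega_n}\le\delta_1,\label{eq:cone}\\
\frac1{\mu_{n+1}}-\frac1{\mu_n}=\kappa\nu L_n(1+e_n),\qquad
|e_n|\le C\bigl(L_n^{-1}+r_n+\sqrt{\omega_n}\bigr)\le\frac12 .\label{eq:mu}
\end{gather}
Note that $L_{n+1}^2-L_n^2\sim L_n$. So if $n_1,\dots,n-1$ are good, then
$r_n\le\delta_1$ and
\begin{equation}\label{eq:sum}
\kappa\bigl(\mu_n^{-1}-\mu_{n_1}^{-1}\bigr)\sim L_n^2-L_{n_1}^2 .
\end{equation}

Now let $\kappa=1$. If $L_n\le2L_{n_1}$, then \eqref{eq:sum} and
\eqref{eq:phase1} give $L_n\mu_n\le2L_{n_1}\mu_{n_1}\les\ep$. Otherwise
\[
L_n\mu_n\les\frac{L_n}{\mu_{n_1}^{-1}+L_n^2}\les\min\{\sqrt\ep,L_n^{-1}\}.
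\]
By induction every $n$ is good, $s_n\les\ep$, and $\omega_n\to0$. Then
$r_n\to0$ by \eqref{eq:cone}, and so $e_n\to0$. Summing \eqref{eq:mu} gives
\[
\frac1{\mu_n}=(1+o(1))\frac{\nu L_n^2}{2\log2}
=(1+o(1))\frac{L_n^2}{16\sqrt2\,\pi^2}.
\]
On $[T_n,T_{n+1}]$, \eqref{eq:step1} and \eqref{eq:step2} give
$|m(t)|=(1+o(1))\mu_n$ and $N(t)=o(\mu_n)$. Since $|b|=4\pi^{3/2}$,
Proposition~\ref{pro:moment} yields \eqref{eq:universal}.

\smallskip\noindent\emph{Scattering in $L^2$.}
In both (i) and (ii) we have $|c|+N\les\ep$ and $\|v\|_2\le\ep\sqrt t$. With
$R=\sqrt t$, \eqref{eq:basic} gives
\[
\|v\|_4\les|c|+R^{1/4}\|z\|_6+\|v\|_2^{1/4}\|v\|_{L^6(|x|>R)}^{3/4}
\les|c|+\ep t^{-1/16}.
\]
The same bound holds for $\|v\|_6$. For $q=\min\{2p,6\}\in[4,6]$ we get
\[
\|F(u)\|_{H^{-1}}\les\|u\|_q^p\les t^{-p/2}\bigl(|c|+\ep t^{-1/16}\bigr)^p .
\]
This is integrable at infinity, in (ii) because $c=O(\log^{-2}t)$. So
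$e^{itH}u(t)$ converges in $H^{-1}$. It is bounded in $H^1$, and hence
converges in $L^2$.\qed

\section{Negative results: failure of linear asymptotics}\label{sec:neg}

\subsection{Proof of \textup{(i)} in Theorem~\ref{thm:negative}}
Suppose that \eqref{eq:lin} holds. On
$\Omega=\{1<\tau<2,\ \frac12<|\xi|<1\}$ define
$u_T(\tau,\xi)=Tu(T\tau,\sqrt T\xi)$. By \eqref{eq:lin} and \eqref{eq:psi}, as
$T\to\infty$,
\[
u_T\to u_\infty:=A\,\tau^{-1/2}|\xi|^{-1}e^{i|\xi|^2/4\tau}
\quad\text{in }L^2(\Omega).
\]
The rescaled equation is
\[
(i\partial_\tau+\Delta_\xi)u_T-TV(\sqrt T\xi)\,u_T=\kappa T^{2-p}F(u_T).
\]
The function $u_\infty$ solves the free linear equation in $\Omega$, and
$TV(\sqrt T\xi)\to0$ uniformly there. So the left side tends to zero in
distributions. Since $p\le2$, it follows that $F(u_T)\to0$ in distributions. But
$F(u_T)\to F(u_\infty)$ in $L^1(\Omega)$, again because $p\le2$. Hence
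$A=0$.\qed

\subsection{Proof of \textup{(ii)} in Theorem~\ref{thm:negative}}
We use Case 2 of Subsection~\ref{sec:proofres} with $\kappa=-1$, and allow
constants to depend on $\varphi$. Since $|\int u_0\psi|\sim\ep$,
\eqref{eq:phase1} shows that $n_1\les1$ and $\mu_{n_1}\sim\ep$. If
$n_1,\dots,n-1$ are good, then \eqref{eq:sum} gives
\[
L_n^2-L_{n_1}^2\les\mu_{n_1}^{-1}-\mu_n^{-1}\les\ep^{-1}.
\]
So there is a first index $n_2>n_1$ that is not good, and
$L_{n_2}\les\ep^{-1/2}$. At this index $r_{n_2}\le\delta_1$ still holds, and
$L_{n_2}s_{n_2}>\delta_2/2$. Hence $\mu_{n_2}\gtrsim\sqrt\ep$. Since $\delta_1$
is small, Proposition~\ref{pro:moment} gives $|c(T_{n_2})|\gtrsim\sqrt\ep$.
Finally,
\[
t^{1/2}\|u(t)\|_6=\|v(t)\|_6\gtrsim|c(t)|,
\]
and $T_{n_2}\le\exp(C/\sqrt\ep)$.\qed

\appendix

\section{Proofs of the lemmas in Section~\ref{sec:pre}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:zero}]
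(i) The operator $\Gamma V$ is compact on the space of bounded continuous
functions. An element of the kernel of $\mathcal B=1+\Gamma V$ lies in
$\dot H^1$ and solves $H\phi=0$, so it vanishes. Thus $\mathcal B$ is
invertible, and we put $\psi=\mathcal B^{-1}1$.

We have $w^\flat=\mathcal Bw$, $\nabla w^\flat\in H^1$ and
$-\Delta w^\flat=Hw$. Hence
$\|\nabla w^\flat\|_6\les\|\nabla^2w^\flat\|_2=\|Hw\|_2$, and Morrey's
inequality gives the first bound in \eqref{eq:flat1}. The second follows from
the decay of $V$.

For \eqref{eq:flat3} we must bound $\nabla^2\Gamma(Vw)$. If $r\le1$, use the
$L^2$ boundedness of $\nabla^2\Gamma$. If $r>1$, split $Vw$ at $|y|=r/2$. The
inner part contributes $O(|x|^{-3}\|w\|_\infty)$ on $|x|>r$. The outer part has
$L^2$ norm $O(r^{3/2-\beta}\|w\|_\infty)$.

For \eqref{eq:flat2}, fix $x_0$ and put
\[
g=w^\flat-w^\flat(x_0),\qquad h=\mathcal B^{-1}g=w-w^\flat(x_0)\psi .
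\]
Then $|g(y)|\les\la x_0\ra^{1/2}\la y\ra^{1/2}\|Hw\|_2$. Since
$h=g-\mathcal B^{-1}\Gamma(Vg)$, the same bound holds for $h$. As $g(x_0)=0$,
\[
|h(x_0)|=|\Gamma(Vh)(x_0)|\les\la x_0\ra^{-1/2}\|Hw\|_2 .
\]

(ii) On $\dot H^1$ the form $\K$ is nonnegative, and it is a compact
perturbation of $\|\nabla f\|_2^2$. Its null vectors are the solutions of
$H\phi=0$. If $\phi\ne0$ is a real null vector, so is $|\phi|$, and Harnack's
inequality gives $|\phi|>0$. So every nonzero real solution has one sign, and
the null space is spanned by some $\psi>0$. The Fredholm alternative now gives
\eqref{eq:coercive}.

Put $\rho=-V\psi$, so that $\psi=\Gamma\rho$. Since $\rho\in L^{6/5}\cap L^6$,
the function $\psi$ is bounded and of class $C^1$. It follows that
$\psi+\la x\ra|\nabla\psi|\les\la x\ra^{-1}$, and then that
$|\rho|+\la x\ra|\nabla\rho|\les\la x\ra^{-\beta-1}$. For any $g$ with
$|g|\les\la x\ra^{-\beta-1}$ and $|x|\ge1$,
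\begin{equation}\label{eq:multipole}
4\pi\,\Gamma g(x)=\frac1{|x|}\int g\,dy+\frac{x}{|x|^3}\cdot\int yg\,dy
+O(|x|^{-3}),
\end{equation}
and the gradient of the error is $O(|x|^{-4})$. To see this, use Taylor's
formula on $|y|<|x|/2$ and estimate each term separately on $|y|\ge|x|/2$. Both
steps use $\beta>4$.

Since $\psi>0$, we have $\int\rho\ge0$. Suppose that $\int\rho=0$. By Newton's
theorem, the mean $\Psi(r)$ of $\psi$ over $|x|=r$ then satisfies
\[
\Psi(r)=\frac1{4\pi}\int_{|y|>r}\Bigl(\frac1{|y|}-\frac1r\Bigr)\rho\,dy
\les r^{2-\beta}\sup_{s\ge r}\Psi(s).
\]
This forces $\Psi(r)=0$ for large $r$, which is impossible. So we can normalize
$\int\rho=4\pi$ and translate so that $\int y\rho\,dy=0$. Then
\eqref{eq:multipole} gives \eqref{eq:psi}.

By scaling, $x\cdot\nabla\Gamma\rho=\Gamma(x\cdot\nabla\rho+2\rho)$. Hence
$\theta=\Gamma\Div(x\rho)$. The moments of $\Div(x\rho)$ of orders zero and one
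vanish, so \eqref{eq:multipole} gives the bounds in \eqref{eq:theta}. Also
$H\theta=\Div(x\rho)+V\theta=-\Vt\psi$.

Finally, $H\ge0$ has no negative eigenvalues. By Kato's theorem
\cite[Theorem XIII.58]{RS}, a bounded potential with $|x|V(x)\to0$ produces no
positive eigenvalues. An eigenfunction at zero would lie in $\dot H^1$. This is
impossible in case (i) by definition, and in case (ii) because $\psi\notin L^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:TT}]
A resonance in the sense of \cite{GS} solves $\phi=-\Gamma(V\phi)$ with
$V\phi\in L^{6/5}$, so it lies in $\dot H^1$. Hence the dispersive estimate
applies. The operator $H$ has no eigenvalues and no singular continuous
spectrum \cite[Theorem XIII.33]{RS}, so $P_{\rm ac}(H)=1$. The square of the
norm in the lemma is therefore at most a constant times
\[
\int_I\int_I\min\bigl\{\|G(s)\|_2\|G(s')\|_2,\
|s-s'|^{-3/2}\|G(s)\|_1\|G(s')\|_1\bigr\}\,ds\,ds'.
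\]
The lemma follows, since $\min\{1,|s|^{-3/2}\}$ is integrable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Let $g\in H^2(0,\infty)$ be real and $\tau>0$. Put
\[
I_\tau=\int_0^\infty\frac{(g')^4}{(g^2+\tau^2)^{1/3}}\,dx,\qquad
\Phi(s)=\int_0^s\frac{d\sigma}{(\sigma^2+\tau^2)^{1/3}} .
\]
Then $|\Phi(s)|\le3|s|(s^2+\tau^2)^{-1/3}$. Integration by parts and the
Cauchy--Schwarz inequality give
\begin{align*}
I_\tau&=-g'(0)^3\Phi(g(0))-3\int_0^\infty(g')^2g''\Phi(g)\,dx\\
&\le3|g'(0)|^3\|g\|_\infty^{1/3}+9I_\tau^{1/2}\|g\|_\infty^{2/3}\|g''\|_2 .
\end{align*}
For every $h>0$ we have $|g'(0)|\le2h^{-1}\|g\|_\infty+h^{1/2}\|g''\|_2$. So
$|g'(0)|^3\les\|g\|_\infty\|g''\|_2^2$, and therefore
$I_\tau\les\|g\|_\infty^{4/3}\|g''\|_2^2$.

A line parallel to a coordinate axis meets $\{|x|>r\}$ in a union of two
half-lines. Apply the last bound to $\Re w$ and $\Im w$ on almost every such
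half-line, integrate over the lines, and sum over the three directions. This
gives
\[
\int_{|x|>r}\frac{|\nabla w|^4}{(|w|^2+\tau^2)^{1/3}}\,dx
\les\|w\|_\infty^{4/3}\|\nabla^2w\|_{L^2(|x|>r)}^2 .
\]
Letting $\tau\to0$ proves \eqref{eq:Q}.

The smooth function $F_\tau(\zeta)=(|\zeta|^2+\tau^2)^{(p-1)/2}\zeta$ has second
derivatives $O((|\zeta|^2+\tau^2)^{(p-2)/2})$. Since $\nabla w=0$ almost
everywhere on $\{w=0\}$,
\[
|\Delta F_\tau(w)|\les(\|w\|_\infty+\tau)^{p-1}|\Delta w|
+(\|w\|_\infty+\tau)^{p-5/3}Q[w].
\]
So $F_\tau(w)$ is bounded in $H^2$ and converges weakly to $F(w)$ as
$\tau\to0$. The pointwise bound passes to the weak limit, which gives
\eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
The group $e^{-itH}$ is strongly continuous on $\Sigma^2$. This follows in the
usual way from $D(H)=H^2$, the identity $[H,|x|^2]=-4x\cdot\nabla-6$ and the
bound $\|\la x\ra\nabla f\|_2\les\|f\|_{\Sigma^2}$. By Lemma~\ref{lem:comp},
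\begin{gather*}
\|F(f)\|_{\Sigma^2}\les\|f\|_\infty^{p-1}\|f\|_{\Sigma^2},\\
\|F(f)-F(g)\|_2\les(\|f\|_\infty+\|g\|_\infty)^{p-1}\|f-g\|_2 .
\end{gather*}
A closed ball of $L^\infty([0,\tau];\Sigma^2)$ is complete in the metric of
$L^\infty([0,\tau];L^2)$, and $\Sigma^2\subset L^\infty$. So the Duhamel map is
a contraction on such a ball for small $\tau$. By Duhamel's formula its fixed
point lies in $C(\Sigma^2)\cap C^1(L^2)$, and mass is conserved because $\kappa$
is real. The two bounds above and Gronwall's inequality give uniqueness, the
continuation criterion and the estimate on $[0,T_0]$.
\end{proof}

\end{document}
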